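\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}

\begin{document}
\title[Boundary blow-up solutions by the second derivative test]
{Boundary blow-up solutions: uniqueness and gradient bounds by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonnegative, nondecreasing Keller--Osserman nonlinearity with primitive $F$. S.~Kim recently proved three theorems on boundary blow-up solutions of $\Delta u=f(u)$: a uniqueness criterion on arbitrary bounded domains in terms of $Q_u=|\nabla u|^2/(2F(u))$, the boundary asymptotics of $\nabla u$ in $C^{1,1}$ domains, and uniqueness in convex domains when $\sqrt F$ is eventually convex. We give short proofs of all three, based on one chain rule identity evaluated at an extremum. They need no auxiliary boundary value problems and no approximation of the domain or of $f$. The proofs also show that Kim's growth condition is not needed for uniqueness in $C^{1,1}$ domains, and that in convex domains the bound $Q_u\le1$ holds for every boundary blow-up solution.
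\end{abstract}
\maketitle

\section{Introduction}

Throughout, $f:\mathbb R\to[0,\infty)$ is a nondecreasing, locally Lipschitz function and $F$ is a primitive of $f$. We assume that $F$ is eventually positive and obeys the Keller--Osserman condition
\begin{equation}\label{KO}
\int^\infty\frac{dt}{\sqrt{F(t)}}<\infty .
\end{equation}
Given a bounded domain $\Omega\subset\mathbb R^n$, write $d(x):=\dist(x,\partial\Omega)$. By a \emph{boundary blow-up solution}, or \emph{large solution}, we mean a function $u\in C^2(\Omega)$ with
\[
\Delta u=f(u)\quad\text{in }\Omega,\qquad u(x)\to\infty\quad\text{as }d(x)\to0 .
\]

Existence goes back to Keller \cite{K} and Osserman \cite{O}. In a ball, uniqueness requires no further hypothesis \cite{CD}. Costin, Dupaigne, and Goubet \cite{CDG} obtained it in mean-convex domains of class $C^3$, provided that $\sqrt F$ is eventually convex. Building on their work, Kim \cite{Kim} organized the problem around
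\[
Q_u:=\frac{\abs{\nabla u}^2}{2F(u)}=\abs{\nabla\psi(u)}^2,
\qquad
\psi(t):=\int_t^\infty\frac{ds}{\sqrt{2F(s)}},
\]
and the following structural condition, in which $0<\alpha\le1$ and $t_0\in\mathbb R$:
\begin{equation}\label{struct}
\int_{t_0}^\infty F(t)^{-\alpha/2}\,dt<\infty,
\qquad
F^{-\alpha/2}f\ \text{ is nondecreasing on }[t_0,\infty).
\end{equation}
The main results of \cite{Kim}, numbered there as Theorems 3.9, 4.8, and 5.3, are these.
\begin{enumerate}
\item[(A)] Suppose that \eqref{struct} holds with $\alpha<1$. In any bounded domain, a large solution with $\limsup_{x\to\partial\Omega}Q_u(x)\le1$ is the only large solution.
\item[(B)] Suppose that $\Omega$ is $C^{1,1}$ and
\begin{equation}\label{growth}
\limsup_{t\to\infty}\psi(t)\,\frac{f(t)}{\sqrt{F(t)}}<\infty .
\end{equation}
Then $\psi(u)\in C^1(\overline\Omega)$ for every large solution $u$, and on $\partial\Omega$ the gradient of $\psi(u)$ is the inward unit normal.
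\item[(C)] Suppose that $\Omega$ is convex and $\sqrt F$ is eventually convex. Then there is exactly one large solution.
\end{enumerate}
Our aim is to prove (A), (B), and (C) by simpler means.

The difficulty in (A) is that \eqref{struct} says nothing about small values of the solutions. In \cite{Kim} it is overcome by exhausting $\Omega$ with smooth domains, solving two sequences of Dirichlet problems in boundary layers, keeping their solutions above $t_0$ with the Alexandrov--Bakelman--Pucci estimate, and passing to the limit. We instead shift one of the two given solutions by a constant before transforming it. The shift confines the comparison to the region where \eqref{struct} applies. It also makes the resulting differential inequality strict, so that the second derivative test gives a contradiction. The argument includes the endpoint $\alpha=1$.

For (B) and (C) we first prove that, when $\Omega$ has exterior balls of radius $R$, every large solution satisfies
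\begin{equation}\label{intrograd}
\abs{\nabla u}\le\sqrt{2F(u)}+\frac{n-1}{R}\,\bigl(u-\min_\Omega u\bigr),
\end{equation}
provided that $F(\min_\Omega u)>0$. This too comes from the second derivative test, applied to a function of two points. Letting $R\to\infty$ reduces (C) to the case $\alpha=1$ of the criterion. Thus the $P$-function, the Hopf lemma, the smoothing of $f$ and $\Omega$, and the second boundary layer construction of \cite{Kim} all drop out. In (B), inequality \eqref{intrograd} controls the quadratic gradient term in the equation for $\psi(u)$. The elementary gradient estimate for Poisson's equation then replaces the $W^{2,p}$ estimates and the compactness argument, and no radial large solutions are needed. Finally, \eqref{intrograd} verifies the hypothesis of (A) directly, which removes \eqref{growth} from Kim's uniqueness corollary for $C^{1,1}$ domains.

Several ingredients come from earlier work. The comparison of solutions through $\psi$ appears in \cite{CDG}, where it is likened to a trick of Nirenberg. The transforms with $\alpha<1$, and the splitting that gives the first two terms of \eqref{three} below, are from \cite[Theorem 3.2]{Kim}. The fact that a difference of two solutions has no positive interior maximum ends the proofs in \cite{CDG, Kim}, following Garc\'ia-Meli\'an \cite{GM}; here it is the starting point. Inequality \eqref{intrograd} is an estimate of Modica type \cite{Mo}, and bounds of this kind for large solutions were obtained with $P$-functions by Bandle and Marcus \cite{BM1}. Our proof adapts the two-point method of Andrews and Xiong \cite{AX}, including the device of perturbing the one-dimensional profile to gain strictness. The relation $\psi(u)/d\to1$, which we reprove, is classical; see \cite{BE, BM2}. Gradient asymptotics were derived by scaling in \cite{BM2, PV}.

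A different route to uniqueness, by local translations, is due to Marcus and V\'eron \cite{MV}. L\'opez-G\'omez, Maire, and V\'eron \cite{LGMV} carried it out in Lipschitz domains under hypotheses on the increments of $f$. Their results overlap with Corollary~\ref{cor} and Theorem~\ref{thmC}, and the hypotheses are compared in \cite{Kim}. That method requires the boundary to be locally a graph, so it does not give (A).

Section~\ref{sec2} records the identity and the classical facts that we use. Statements (A), (B), and (C) are proved in Sections~\ref{sec3}, \ref{sec4}, and \ref{sec5}, as Theorems~\ref{thmA}, \ref{thmB}, and \ref{thmC}.

\section{Preliminaries}\label{sec2}

For large $t$, the monotonicity of $F$ gives $\frac t2F(t)^{-1/2}\le\int_{t/2}^tF(s)^{-1/2}\,ds$. Hence \eqref{KO} implies
\begin{equation}\label{superlinear}
\frac{t}{\sqrt{F(t)}}\to0\qquad\text{as }t\to\infty .
\end{equation}
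In particular, $f$ is eventually positive, and the ratio of any two primitives tends to $1$. So \eqref{KO}, \eqref{growth}, and the limiting values of $Q_u$ and $\nabla\psi(u)$ at $\partial\Omega$ are the same for all primitives.

We quote three classical results.
\begin{enumerate}
\item[(i)] Every bounded Lipschitz domain carries a large solution, namely the increasing limit of the solutions with constant boundary values \cite{K, O}. This is used only where a statement asserts existence.
\item[(ii)] A subharmonic function that attains its maximum in a connected open set is constant there \cite[Theorem 2.2]{GT}.
\item[(iii)] If $W$ is $C^2$ on the closure of $B_\rho(x)$, then \cite[Theorem 3.9]{GT}
\begin{equation}\label{poisson}
\abs{\nabla W(x)}\le C_n\Bigl(\rho^{-1}\sup_{B_\rho(x)}\abs W+\rho\sup_{B_\rho(x)}\abs{\Delta W}\Bigr).
\end{equation}
\end{enumerate}

All our proofs use the following change of variable. Let $p$ be a positive $C^1$ function on a half-line $I$, with $1/p$ integrable at $+\infty$, and put
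\[
\Psi_p(t):=\int_t^\infty\frac{ds}{p(s)},\qquad t\in I .
\]
This function decreases strictly to $0$. If $z$ is a $C^2$ function with values in $I$ and $V=\Psi_p(z)$, the chain rule gives
\begin{equation}\label{identity}
\nabla V=-\frac{\nabla z}{p(z)},
\qquad
\Delta V=p'(z)\,\abs{\nabla V}^2-\frac{\Delta z}{p(z)} .
\end{equation}

\section{The uniqueness criterion on arbitrary domains}\label{sec3}

\begin{theorem}\label{thmA}
Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let \eqref{struct} hold for some $\alpha\in(0,1]$ and $t_0\in\mathbb R$. If a large solution $u$ satisfies $\alpha Q_u\le1$ outside a compact subset of $\Omega$, then it is the only large solution. In particular, this is the case if $\alpha<1$ and $\limsup_{x\to\partial\Omega}Q_u(x)\le1$.
\end{theorem}

\begin{proof}
Increase $t_0$ so that $F$ and $f$ are positive on $[t_0,\infty)$. On this half-line put
\[
p:=F^{\alpha/2},\qquad h:=\Psi_p,\qquad a:=f/p .
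\]
Since $a$ is positive and nondecreasing, $f=ap$ is strictly increasing on $[t_0,\infty)$.

Suppose that $\tilde u\not\equiv u$ is a second large solution. Choose $\sigma\in\{1,-1\}$ so that $w:=\sigma(\tilde u-u)$ is positive somewhere. Fix a nonempty compact set $E\subset\Omega$ outside which $u,\tilde u>t_0$ and $\alpha Q_u\le1$.

On $\{w>0\}$ we have $\Delta w=\sigma(f(\tilde u)-f(u))\ge0$, with strict inequality off $E$. If $w$ attained its supremum, the set of its maximum points would be closed in $\Omega$ and, by (ii), open. Then $w$ would be a positive constant, contrary to the strict inequality. We can therefore choose $M>0$ with
\[
\max_E w<M<\sup_\Omega w\le\infty .
\]
Set
\[
z:=\tilde u-\sigma M,\qquad D:=\{w>M\}.
\]
The set $D$ is open and nonempty, and its closure misses $E$. In $D$,
\begin{equation}\label{order}
t_0<u<z<\tilde u\quad\text{if }\sigma=1,
\qquad
t_0<\tilde u<z<u\quad\text{if }\sigma=-1 .
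\end{equation}
Thus $\Phi:=\sigma\bigl(h(u)-h(z)\bigr)$ is positive in $D$. It tends to $0$ at $\partial D$, because $z=u$ on $\partial D\cap\Omega$ and $u,z\to\infty$ at $\partial\Omega$. Hence $\Phi$ has a maximum point $x\in D$.

At $x$, the functions $h(u)$ and $h(z)$ have a common gradient $\xi$. Let
\[
B(t):=1-\frac\alpha2\,\abs\xi^2F(t)^{\alpha-1},\qquad t\ge t_0 .
\]
Then $B$ is nondecreasing since $\alpha\le1$, and $B(u(x))=1-\alpha Q_u(x)\ge0$. We have $p'=\frac\alpha2aF^{\alpha-1}$ and $\Delta z=f(\tilde u)$, so \eqref{identity} gives, at $x$,
\[
\Delta h(u)=-a(u)B(u),
\qquad
\Delta h(z)=-a(z)B(z)-\frac{f(\tilde u)-f(z)}{p(z)} .
\]
Subtracting, we find
\begin{equation}\label{three}
\Delta\Phi(x)=\sigma\bigl(a(z)-a(u)\bigr)B(u)
+\sigma\,a(z)\bigl(B(z)-B(u)\bigr)
+\sigma\,\frac{f(\tilde u)-f(z)}{p(z)} .
\end{equation}
By \eqref{order}, the first two terms are nonnegative and the third is positive. This is impossible at a maximum.
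\end{proof}

\section{Gradient bounds, asymptotics, and uniqueness in $C^{1,1}$ domains}\label{sec4}

We say that $\Omega$ \emph{has exterior balls of radius $R$} if for each $y\in\partial\Omega$ there is a point $c$ with $\abs{y-c}=R$ and $B_R(c)\cap\Omega=\emptyset$. The next estimate uses neither \eqref{struct} nor \eqref{growth}.

\begin{theorem}\label{thmgrad}
Let $\Omega$ be a bounded domain with exterior balls of radius $R$. Let $u$ be a large solution, let $m:=\min_\Omega u$, and suppose that $F(m)>0$. Then
\begin{equation}\label{grad}
\abs{\nabla u}\le\sqrt{2F(u)}+K(u-m)\quad\text{in }\Omega,\qquad K:=\frac{n-1}{R}.
\end{equation}
Consequently $\limsup_{x\to\partial\Omega}Q_u(x)\le1$, for any choice of the primitive.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. The function $b(t):=K+\epsilon e^{m-t}$ is strictly decreasing and exceeds $K$. Let $p$ solve
\[
p'=\frac fp+b,\qquad p(m)=\sqrt{2F(m)} .
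\]
The solution increases and satisfies $p'\le f/p(m)+b$, so it exists on $[m,\infty)$. From $(p^2)'\ge2f$ we get $p\ge\sqrt{2F}$, and then $p'\le(\sqrt{2F})'+b$. Thus
\begin{equation}\label{pbound}
\sqrt{2F(t)}\le p(t)\le\sqrt{2F(t)}+K(t-m)+\epsilon .
\end{equation}
In particular, $V:=\Psi_p(u)$ is defined. It is positive in $\Omega$ and extends continuously by $0$ to $\partial\Omega$. By \eqref{identity},
\begin{equation}\label{unit}
\Delta V=b(u)\qquad\text{wherever }\abs{\nabla V}=1 .
\end{equation}

We claim that
\[
Z(x,y):=V(x)-V(y)-\abs{x-y}\le0\qquad\text{on }\overline\Omega\times\overline\Omega .
\]
If not, $Z$ has a positive maximum at some $(x,y)$. Then $V(x)>V(y)\ge0$, so $x\in\Omega$ and $x\ne y$. Differentiating in the first variable gives $\nabla V(x)=(x-y)/\abs{x-y}$, and hence $\Delta V(x)=b(u(x))$.

Suppose that $y\in\Omega$. Then $\eta\mapsto V(x+\eta)-V(y+\eta)$ has a local maximum at $\eta=0$. So $\nabla V(y)=\nabla V(x)$, and \eqref{unit} gives
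\[
b(u(x))=\Delta V(x)\le\Delta V(y)=b(u(y)).
\]
But $V(x)>V(y)$ means that $u(x)<u(y)$, and $b$ is strictly decreasing. This is a contradiction.

Suppose that $y\in\partial\Omega$, and let $B_R(c)$ be an exterior ball at $y$. For every $x'\in\Omega$ we have $d(x')\le\abs{x'-c}-R$, and therefore
\[
V(x')-\abs{x'-c}+R\le V(x')-d(x')\le Z(x,y)\le V(x)-\abs{x-c}+R .
\]
The middle inequality holds because $V(x')-d(x')$ is a value of $Z$, and the last one is the triangle inequality. So $V-\abs{\,\cdot-c}$ has a maximum at $x$, and
\[
b(u(x))=\Delta V(x)\le\frac{n-1}{\abs{x-c}}\le K ,
\]
again a contradiction.

The claim gives $\abs{\nabla V}\le1$, that is, $\abs{\nabla u}\le p(u)$. Letting $\epsilon\to0$ in \eqref{pbound} proves \eqref{grad}. The last assertion follows from \eqref{superlinear}.
\end{proof}

\begin{corollary}\label{cor}
Let \eqref{struct} hold for some $\alpha\in(0,1)$ and $t_0\in\mathbb R$. A bounded domain with exterior balls of a fixed radius carries at most one large solution. A bounded $C^{1,1}$ domain carries exactly one.
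\end{corollary}

\begin{proof}
Uniqueness follows from Theorems~\ref{thmgrad} and \ref{thmA}, and existence from (i).
\end{proof}

In the rest of this section, $\Omega$ is a bounded $C^{1,1}$ domain with inward unit normal $\nu$, and $u$ is a large solution. We take $F$ positive on the range of $u$, so that $v:=\psi(u)$ is defined in all of $\Omega$, and we extend $v$ continuously by $0$ to $\partial\Omega$. Fix $R>0$ such that
\begin{equation}\label{balls}
B_R(y+R\nu(y))\subset\Omega,\qquad B_R(y-R\nu(y))\cap\Omega=\emptyset
\qquad\text{for all }y\in\partial\Omega .
\end{equation}
If $y$ is a boundary point nearest to $x\in\Omega$, then $x=y+d(x)\nu(y)$.

\begin{lemma}\label{lemratio}
We have $v(x)/d(x)\to1$ as $d(x)\to0$.
\end{lemma}

\begin{proof}
Theorem~\ref{thmgrad} gives $\limsup_{d\to0}\abs{\nabla v}\le1$. Integrating along the segment from $x$ to a nearest boundary point, we get $\limsup_{d\to0}v/d\le1$.

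For the lower bound, choose $t_1>0$ with $\{u\ge t_1\}\subset\{d<R/2\}$. Then choose $L>2(n-1)/R$ so large that
\[
p(t):=\sqrt{2F(t)}-Lt
\]
is negative at $t_1$. By \eqref{superlinear}, $p/\sqrt{2F}\to1$ at infinity. Hence $p$ has a largest zero $T>t_1$, and $\Psi_p/\psi\to1$ at infinity. Since $p$ is $C^1$ near $T$, we have $\Psi_p(t)\to\infty$ as $t\downarrow T$. On $(T,\infty)$ we have $0<p<\sqrt{2F}$, and so
\begin{equation}\label{defect}
p'-\frac fp=\frac{f}{\sqrt{2F}}-\frac fp-L\le-L .
\end{equation}

It suffices to show that $V:=\Psi_p(u)\ge d$ in $D:=\{u>T\}$. The difference $V-d$ tends to $0$ at $\partial\Omega$ and to $+\infty$ at $\partial D\cap\Omega$. If it is negative somewhere, it has a minimum point $x\in D$. Let $y$ be a boundary point nearest to $x$, and put $c:=y+R\nu(y)$. By \eqref{balls}, $d\ge R-\abs{\,\cdot-c}$ in $\Omega$. Equality holds at $x$, where $\abs{x-c}=R-d(x)>R/2$. So $V+\abs{\,\cdot-c}$ also has a minimum at $x$, whence
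\[
\abs{\nabla V(x)}=1,\qquad \Delta V(x)\ge-\frac{n-1}{\abs{x-c}}>-L .
\]
This contradicts \eqref{identity} and \eqref{defect}.
\end{proof}

\begin{theorem}\label{thmB}
Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain, let $u$ be a large solution, and assume \eqref{growth}. Then $v=\psi(u)$ belongs to $C^1(\overline\Omega)$, with $v=0$ and $\nabla v=\nu$ on $\partial\Omega$. In particular, $Q_u(x)\to1$ as $x\to\partial\Omega$.
\end{theorem}

\begin{proof}
Let $y\in\partial\Omega$ and $x\in\overline\Omega$. By \eqref{balls},
\[
R-\abs{x-y-R\nu(y)}\le d(x)\le\abs{x-y+R\nu(y)}-R .
\]
Applying $s-R\le(s^2-R^2)/(2R)$ on each side gives
\[
\abs{d(x)-\nu(y)\cdot(x-y)}\le\frac{\abs{x-y}^2}{2R}.
\]
Put $W_y(x):=v(x)-\nu(y)\cdot(x-y)$. Since $d(x)\le\abs{x-y}$, Lemma~\ref{lemratio} yields
\begin{equation}\label{flat}
\abs{W_y(x)}\le\abs{x-y}\,\omega(\abs{x-y}),
\end{equation}
where $\omega$ is nondecreasing, independent of $y$, and satisfies $\omega(0+)=0$. Thus $v$ is differentiable at $y$ with gradient $\nu(y)$.

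It remains to show that $\nabla v$ is continuous at the boundary. By \eqref{identity},
\[
\Delta v=\frac{f(u)}{\sqrt{2F(u)}}\,\bigl(\abs{\nabla v}^2-1\bigr).
\]
Near $\partial\Omega$, the first factor is $O(1/v)$ by \eqref{growth}, and the second is bounded by Theorem~\ref{thmgrad}. Hence, by Lemma~\ref{lemratio}, $\abs{\Delta v}\le C/d$ near $\partial\Omega$.

Now let $r:=d(x)>0$ be small, and let $y$ be a boundary point nearest to $x$. In $B_{r/2}(x)$ we have $\abs{\Delta W_y}\le2C/r$ and, by \eqref{flat}, $\abs{W_y}\le2r\,\omega(2r)$. For $0<\theta\le1/2$, estimate \eqref{poisson} with $\rho=\theta r$ gives
\[
\abs{\nabla v(x)-\nu(y)}\le2C_n\Bigl(\frac{\omega(2r)}{\theta}+C\theta\Bigr).
\]
Letting $r\to0$ and then $\theta\to0$, we see that $\nabla v(x)-\nu(y)\to0$ as $d(x)\to0$. If $x\to y_0\in\partial\Omega$, then $y\to y_0$, and so $\nabla v(x)\to\nu(y_0)$.
\end{proof}

\section{The gradient bound and uniqueness in convex domains}\label{sec5}

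The first assertion below was proved in \cite[Theorem 5.1]{Kim} for the minimal large solution and a suitable primitive. The second is statement (C).

\begin{theorem}\label{thmC}
Let $\Omega\subset\mathbb R^n$ be a bounded convex domain.
\begin{enumerate}
\item[(a)] Every large solution $u$ satisfies $Q_u\le1$ in $\Omega$, for each primitive $F$ that is positive on the range of $u$.
\item[(b)] If $\sqrt F$ is convex on $[t_0,\infty)$ for some primitive $F$ and some $t_0\in\mathbb R$, then there is exactly one large solution.
\end{enumerate}
\end{theorem}

\begin{proof}
A convex domain has exterior balls of every radius, so (a) follows by letting $R\to\infty$ in \eqref{grad}.

For (b), take a large solution $u$ from (i), and choose $C>0$ so that $F+C$ is positive on the range of $u$. The function $s\mapsto\sqrt{s^2+C}$ is convex and increasing on $[0,\infty)$. Hence $\sqrt{F+C}$ is convex on $[t_0,\infty)$, and its derivative $\frac12(F+C)^{-1/2}f$ is nondecreasing there. Together with \eqref{KO}, this says that the primitive $F+C$ satisfies \eqref{struct} with $\alpha=1$. For this primitive $Q_u\le1$ by (a), and Theorem~\ref{thmA} shows that $u$ is the only large solution.
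\end{proof}

\begin{remark}
Theorem~\ref{thmC} holds for every bounded Lipschitz domain in which $d$ is superharmonic. To see this, repeat the proof of Theorem~\ref{thmgrad} with $K=0$. Only the case $y\in\partial\Omega$ changes. There $V-d$ has a maximum at $x$, which is impossible because $\Delta V>0$ near $x$ and $-d$ is subharmonic. The distance function of a mean-convex $C^2$ domain is superharmonic \cite{LLL}. So, under our standing assumptions on $f$, the theorem of \cite{CDG} follows as well.
\end{remark}

\end{document}
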